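\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{\bf Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{A Linnik theorem for Kloosterman sums at prime arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L05; Secondary 11N36, 11T23}
\keywords{Arithmetic progression, Kloosterman sum, least prime, Sato--Tate law, sieve, trace function}

\begin{abstract}
For $q$ prime write $\Kl_2(n;q)=2\cos\theta_q(n)$. Fouvry, Kowalski and Michel proved that the angles $\theta_q(p)$ at the primes $p\le X$ obey the Sato--Tate law once $X\ge q^{3/4+\varepsilon}$. We show that every interval receives at least seven tenths of its expected number of angles once $X\ge q^{2/3+\varepsilon}$. The same holds in each reduced residue class modulo $v$ when $v^Lq^{2/3+\varepsilon}\le X\le q$, where $L$ is absolute. For each interval we also obtain a positive proportion with an explicit exponent below $2/3$. In particular $\Kl_2(p;q)$ takes both signs at primes $p\le q^{5/8}$. These results extend to all sheaves with perfect monodromy group. The proofs combine Harman's sieve with bilinear bounds in progressions, which we derive from estimates for complete sums due to Fouvry--Kowalski--Michel and Fouvry--Kowalski--Michel--Sawin.
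\end{abstract}

\maketitle

\section{Introduction}
Deligne's equidistribution theorem describes the values of an algebraic exponential sum when its parameter runs over a whole finite field. Much less is known when the parameter runs over a short initial segment of the primes. The basic example is the normalised Kloosterman sum to a prime modulus $q$,
\begin{equation*}
\Kl_2(n;q)=\frac{1}{\sqrt q}\sum_{x\in\F_q^\times}e\Big(\frac{nx+\overline{x}}{q}\Big)=2\cos\theta_q(n),\qquad \theta_q(n)\in[0,\pi].
\end{equation*}
Katz \cite{K} proved that these angles become equidistributed for the Sato--Tate measure $\sigma=\frac2\pi\sin^2\theta\,d\theta$ as $q\to\infty$. Michel \cite{Mi} showed that the integers $n\le q^{1/2+\varepsilon}$ already suffice. For primes one has the following consequence of the work of Fouvry, Kowalski and Michel on trace functions.

\begin{theorem}\cite[Theorem~1.5]{FKM}\label{known}
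Fix $\varepsilon>0$ and an interval $I\subset[0,\pi]$. For $(a,q)=1$ and $q^{3/4+\varepsilon}\le X\le q$ we have, as $q\to\infty$,
\begin{equation*}
\#\{p\le X:\theta_q(ap)\in I\}=\big(\sigma(I)+o(1)\big)\pi(X).
\end{equation*}
\end{theorem}

Blomer, Fouvry, Kowalski, Michel and Mili\'cevi\'c \cite{BFKMM} later bounded $\sum_{p\le X}\Kl_2(p;q)$ by $q^{1/6+\varepsilon}X^{7/9}$, which improves the saving and has the same threshold $q^{3/4}$. For the primes in a progression of modulus $v\le q^{1/100}$, Dunn and Zaharescu \cite{DZ} obtained the bound $q^{11/192+\varepsilon}X^{15/16}$, whose threshold is $q^{11/12}$. We know of no earlier result that produces even one prime $p\le q^{3/4}$ with its angle in an arbitrary given interval.

Our aim is to find such primes below $q^{3/4}$, in the expected order of magnitude and in progressions of large modulus. Let $\pi(X;v,u)$ count the primes $p\le X$ with $p\equiv u\md v$, and let $\pi_I(X;v,u)$ count those among them with $\theta_q(ap)\in I$.

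\begin{theorem}\label{main}
There is an absolute constant $L$ with the following property. Fix $\varepsilon>0$ and an interval $I\subset[0,\pi]$ of positive length, and let $q\ge q_0(\varepsilon,I)$ be prime. Let $(a,q)=1$, let $u,v\in\N$ be coprime, and suppose that $v^Lq^{2/3+\varepsilon}\le X\le q$. Then
\begin{equation*}
\pi_I(X;v,u)\ge\frac{7}{10}\,\sigma(I)\,\pi(X;v,u)>0.
\end{equation*}
\end{theorem}

If we accept a smaller constant, then for every interval we can go below the exponent $2/3$.

\begin{theorem}\label{below}
Fix coprime $u,v\in\N$ and an interval $I$ with $0<\sigma(I)<1$. There is $c=c(I)>0$ such that for all primes $q\ge q_0(v,I)$ and all $(a,q)=1$,
\begin{equation*}
\pi_I(X;v,u)\ge c\,\pi(X;v,u)\qquad\text{whenever}\qquad q^{\frac{6}{9+\sigma(I)}}\le X\le q.
\end{equation*}
If $\sigma(I)\ge\frac12$, this inequality holds with $c=\frac1{100}$ whenever $q^{5/8}\le X\le q$. In particular, for large $q$ each sign of $\Kl_2(ap;q)$ occurs at one percent or more of the primes $p\le q^{5/8}$.
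\end{theorem}

We do not obtain an asymptotic formula for every $a$ below $q^{3/4}$. A short duality argument does show that, all the way down to Michel's range, the Sato--Tate law can fail for only boundedly many $a$. The point of Theorems \ref{main} and \ref{below} is that they admit no exceptions.

\begin{theorem}\label{few}
Fix $\varepsilon,\delta>0$ and let $q^{1/2+\varepsilon}\le X\le q$. For all but $O_{\varepsilon,\delta}(1)$ residues $a\in\F_q^\times$ we have $|\pi_I(X;1,1)-\sigma(I)\pi(X)|\le\delta\pi(X)$ for every interval $I$.
\end{theorem}

We make some remarks on the scope of these results.
\begin{itemize}
\item For $q\ge q_0(\varepsilon,I)$ and \emph{every} modulus $v$ coprime to $qu$, there is a prime
\begin{equation*}
p\ll v^{L'}q^{\frac23+\varepsilon}\qquad\text{with}\qquad p\equiv u\md v\quad\text{and}\quad\theta_q(ap)\in I,
\end{equation*}
where $L'$ is absolute. To see this, assume $\varepsilon\le\frac16$. If $v^L\le q^{1/6}$, use Theorem \ref{main}. Otherwise choose $b\in\F_q^\times$ with $\theta_q(ab)\in I$, and apply Linnik's theorem \cite[Chapter~18]{IK} to the modulus $qv<v^{6L+1}$.
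\item Cutting $[0,\pi]$ into short intervals, we find in the range of Theorem \ref{main} that
\begin{equation*}
\Big|\sum_{\substack{p\le X\\ p\equiv u\md v}}\Kl_2(ap;q)\Big|\le\Big(\frac35+o(1)\Big)\pi(X;v,u).
\end{equation*}
Weil's bound gives the constant $2$.
\item We prove Theorems \ref{main} and \ref{below} for the Frobenius classes of any sheaf whose arithmetic and geometric monodromy groups coincide and are perfect. This includes hyper--Kloosterman sums and the joint distribution of $\theta_q(p+h_1),\dots,\theta_q(p+h_k)$.
\item The constant $L$ comes from the prime number theorem for progressions. The part of the proof that involves trace functions needs only $X\ge v^{8/3}q^{2/3+\varepsilon}$, which at $X=q$ allows $v\le q^{1/8-\varepsilon}$.
\end{itemize}

Below $q^{3/4}$, a decomposition of the primes into multilinear sums produces products of three factors of size about $X^{1/3}$. The available bilinear bounds for general trace functions do not reach these. Our observation is that down to $q^{2/3}$ they are the only obstruction, and that they are few and enter with a favourable sign. They also have the same parity as the primes, so a Siegel zero modulo $v$ distorts both counts by the same factor. This gives Theorem \ref{main}.

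Below $q^{2/3}$ the Type I level drops under $X^{1/2}$. Such information does not by itself detect primes; see Ford and Maynard \cite[Theorem~4.16]{FoMa}. Theorem \ref{below} also uses the positive density of the set being sifted, which lets us discard a thin family of products of two primes.

The tools are due to others. The deep inputs are the estimates for complete sums in \cite{FKM} and \cite{FKMS}. Our Type I bound is a version for progressions of \cite[Theorem~1.3]{FKMS}, proved by the shifting method used in \cite{FI,FM}. The sifting step is Harman's \cite{H}; see also \cite{DFI}. Sarnak and Ubis \cite{SU} used a sieve of this kind to bound limit measures of Hecke orbits at primes. Matom\"aki and Xi \cite[Lemma~4.5]{MX} recently combined the same two bilinear ranges to treat Kloosterman sums at products $mp$, where an additional average over $m$ is available.

Sections \ref{setup} and \ref{complete} describe the general setting and record the estimates for complete sums. Section \ref{bilinear} proves the bilinear bounds, and Section \ref{sifted} applies them to integers without small prime factors. Section \ref{almost} counts the almost primes that we discard. Section \ref{smoothed} treats smooth functions of the angle, and the theorems are deduced in Section \ref{proofs}.

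\section{Trace functions and Frobenius classes}\label{setup}
By a \emph{sheaf} we mean a middle-extension $\ell$-adic sheaf on the affine line over $\F_q$ that is pure of weight $0$. Its trace function $K$ is viewed as a $q$-periodic function on $\Z$, and is bounded by the conductor of the sheaf. We refer to \cite{FKM} for this terminology. The complexity used in \cite{FKMS} is bounded in terms of the conductor \cite[Section~7]{SFFK}. Following \cite{FKMS}, we call a sheaf \emph{non-solvable} if its geometric monodromy group acts irreducibly and is not solvable.

Fix an algebraic group $\mathbf G\subset\mathrm{GL}_r(\mathbb C)$ that equals its commutator subgroup and has semisimple identity component. Let $G$ be a maximal compact subgroup, $G^\natural$ its space of conjugacy classes, and $\sigma$ the image in $G^\natural$ of the Haar probability measure.

\begin{defin}
A $q$-periodic map $\theta:\Z\to G^\natural$ is admissible if there is a sheaf $\mathcal F$, with arithmetic and geometric monodromy groups both equal to $\mathbf G$, such that $\theta(n)$ is the Frobenius class at $n$ whenever $\mathcal F$ is lisse at $n$.
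\end{defin}

\begin{example}
By \cite[Theorem~11.1]{K}, the map $n\mapsto\theta_q(an)$ is admissible for $\mathbf G=\mathrm{SL}_2$, with conductor bounded independently of $a$ and $q$. Here $G^\natural=[0,\pi]$ and $\sigma$ is the Sato--Tate measure. Hyper--Kloosterman sums give examples with $\mathbf G=\mathrm{SL}_m$ or $\mathrm{Sp}_m$. For $h_1,\dots,h_k$ distinct modulo $q$, the map $n\mapsto(\theta_q(n+h_i))_i$ is admissible for $\mathbf G=\mathrm{SL}_2^k$ by \cite{FKMsp}.
\end{example}

Let $\theta$ be admissible and let $\rho$ be a non-trivial irreducible representation of $G$, or equivalently of $\mathbf G$. The group $\rho(\mathbf G)$ is non-trivial and perfect, so it is not solvable. Hence $\rho(\mathcal F)$ is a non-solvable sheaf, with conductor bounded in terms of $\rho$ and the conductor of $\mathcal F$. Its trace function $K_\rho$ satisfies
\begin{equation}\label{trace}
K_\rho(n)=\operatorname{tr}\rho(\theta(n))\qquad\text{for all but }O(1)\text{ classes }n\md q.
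\end{equation}

Throughout, $2\le X\le q$ and $u,v\in\N$ are coprime. We put
\begin{equation*}
K^*(n):=K(n)\mathbf 1_{n\equiv u\md v}.
\end{equation*}
The letter $p$ denotes a prime. We write $P^-(n)$ and $P^+(n)$ for the least and greatest prime factors of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$. Implied constants may depend on $\varepsilon$ and on the conductor. The number $\eta>0$ depends only on $\varepsilon$ and may change from line to line. We always assume that $q$ is large.

\section{Complete sums}\label{complete}
In this section and the next two, $K$ is the trace function of a non-solvable sheaf. Such a sheaf is geometrically irreducible of rank at least $2$, so it is non-exceptional in the sense of \cite{FKM}.

\begin{theorem}\cite[Proposition~3.1]{FKM}\label{corr}
For all but $O(1)$ pairs $(m,h)\in\F_q^\times\times\F_q$ we have
\begin{equation*}
\sum_{x\in\F_q}K(mx)\overline{K(x)}\,e\Big(\frac{hx}{q}\Big)\ll q^{\frac12}.
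\end{equation*}
\end{theorem}

Completing the sum, we obtain a set $E\subset\F_q^\times$ of size $O(1)$ with the following property. Suppose that $q\nmid mm'$ and $m\overline{m'}\notin E$, and let $J$ be an arithmetic progression with at most $q$ terms and difference coprime to $q$. Then
\begin{equation}\label{PV}
\sum_{n\in J}K(mn)\overline{K(m'n)}\ll q^{\frac12}\log q.
\end{equation}

The second estimate is stated immediately after Proposition~1.6 of \cite{FKMS}.

\begin{theorem}\cite{FKMS}\label{strat}
Let $l\ge2$ be even and $1\le B<q/2$. Then
\begin{equation*}
\sum_{B\le b_1,\dots,b_{2l}\le2B}\Big|\sum_{r\in\F_q}\sum_{s\in\F_q^\times}\prod_{i=1}^lK(s(r+b_i))\overline{K(s(r+b_{i+l}))}\Big|\ll_l qB^{2l}+q^2B^l.
\end{equation*}
\end{theorem}

Expanding the power shows that for $q^{1/l}\le B<q/2$,
\begin{equation}\label{moment}
\sum_{r\in\F_q}\sum_{s\in\F_q^\times}\Big|\sum_{B\le b\le2B}K(s(r+b))\Big|^{2l}\ll_l qB^{2l}.
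\end{equation}

\section{Bilinear bounds in a progression}\label{bilinear}
Detecting the congruence with characters would cost a factor $v$, which the small saving below could not absorb. We therefore work inside the progression.

\begin{prop}\label{typeI}
Let $\varepsilon>0$ and $D\ge1$ satisfy $Dv^2q^{1+\varepsilon}\le X^2$. For each $m\le D$ let $J_m\subset[1,X/m]$ be an interval. Then
\begin{equation*}
\sum_{m\le D}\Big|\sum_{n\in J_m}K^*(mn)\Big|\ll\frac Xv\,q^{-\eta}.
\end{equation*}
\end{prop}

\begin{proof}
The hypothesis forces $\varepsilon\le1$ and $v<q$. It suffices to bound the contribution $S$ of the $m$ with $M\le m<2M$ and $(m,v)=1$, where $1\le M\le D$. Put $Y:=X/(Mv)$. Then
\begin{equation*}
MY\le q,\qquad MY^2\ge q^{1+\varepsilon},\qquad\text{and hence}\qquad Y\ge q^\varepsilon.
\end{equation*}
Let $B:=\lceil q^{\varepsilon/4}\rceil$ and $H:=\lfloor Y/B^2\rfloor$, and let $l$ be the least even integer with $l\ge4/\varepsilon$.

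For $1\le h\le H$ and $B\le b\le2B$, the shift $n\mapsto n+vhb$ preserves the condition $mn\equiv u\md v$. It changes the inner sum by $O(HB)=O(Y/B)$. Averaging over $h$ and $b$ gives
\begin{equation*}
S\ll\frac1{HB}\sum_{(m,n,h)}\Big|\sum_{B\le b\le2B}K\big(mvh(n\overline{vh}+b)\big)\Big|+\frac{MY}{B}.
\end{equation*}
Here $n\in J_m$ and $mn\equiv u\md v$, so there are $O(MYH)$ triples.

Put $s\equiv mvh$ and $r\equiv n\overline{vh}\md q$. Since $1\le mh\le2MY/B^2<q$, the residue $s$ is non-zero and determines the integer $mh$. By the divisor bound this leaves $O(q^{\varepsilon/4})$ choices for $(m,h)$. The residue $r$ then determines $n\in[1,q]$. H\"older's inequality and \eqref{moment} now give
\begin{align*}
S&\ll\frac{1}{HB}(MYH)^{1-\frac1{2l}}\big(q^{1+\frac\varepsilon4}B^{2l}\big)^{\frac1{2l}}+\frac{MY}B\\
&=MY\Big(\frac{q^{1+\varepsilon/4}}{MYH}\Big)^{\frac1{2l}}+\frac{MY}B.
\end{align*}
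Finally $MYH\gg MY^2/B^2\gg q^{1+\varepsilon/2}$ and $MY=X/v$, so $S\ll Xq^{-\varepsilon/(8l)}/v$.
\end{proof}

\begin{prop}\label{typeII}
Let $\varepsilon>0$ and $|\alpha_m|,|\beta_n|\le1$. Suppose that $\alpha_m=0$ unless
\begin{equation}\label{range}
vq^\varepsilon\le m\le\frac{X}{vq^{1/2+\varepsilon}}.
\end{equation}
Then
\begin{equation*}
\sum_{mn\le X}\alpha_m\beta_nK^*(mn)\ll\frac Xv\,q^{-\frac\varepsilon3}.
\end{equation*}
\end{prop}

\begin{proof}
Let $S$ be the contribution of $M\le m<2M$, where $M$ lies in the range \eqref{range}. Put $N:=X/M\ge vq^{1/2+\varepsilon}$. By the Cauchy--Schwarz inequality,
\begin{equation*}
|S|^2\le N\sum_{M\le m,m'<2M}\Big|\sum_{n\le X/\max(m,m')}K^*(mn)\overline{K^*(m'n)}\Big|.
\end{equation*}
The inner sum vanishes unless $(m,v)=1$ and $m\equiv m'\md v$. There are $O(M^2/v)$ such pairs. For each of them $n$ runs over a progression of difference $v$ with $O(N/v)$ terms. Since $2M<q$, only $O(M)$ pairs have $m\overline{m'}\in E$. We bound these trivially and apply \eqref{PV} to the others. Thus
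\begin{equation*}
|S|^2\ll N\Big(\frac{MN}v+\frac{M^2q^{1/2}\log q}{v}\Big)=\frac{X^2}{v^2}\Big(\frac vM+\frac{vq^{1/2}\log q}{N}\Big)\ll\frac{X^2}{v^2}q^{-\varepsilon}\log q.
\end{equation*}
There are $O(\log q)$ dyadic ranges, so the proposition follows.
\end{proof}

\section{Sifted sums}\label{sifted}
The two bounds together allow us to remove all small prime factors and still save a power of $q$. The argument is that of \cite[Chapter~3]{H}.

\begin{prop}\label{sift}
Let $\varepsilon>0$, $z\ge2$ and $D\ge1$ satisfy
\begin{equation}\label{siftcond}
zv^2q^{\frac12+\varepsilon}\le X\qquad\text{and}\qquad Dv^3q^{1+\varepsilon}\le X^2.
\end{equation}
Then for any real numbers $0\le y_d\le X$ we have
\begin{equation*}
\sum_{d\le D}\Big|\sum_{\substack{y_d<n\le X/d\\ P^-(n)>z}}K^*(dn)\Big|\ll\frac Xv\,q^{-\eta}.
\end{equation*}
\end{prop}

\begin{proof}
By M\"obius inversion, and for suitable $\lambda_d$ of modulus $1$, the left side equals
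\begin{equation}\label{legendre}
\sum_{d\le D}\lambda_d\sum_{P^+(k)\le z}\mu(k)\sum_{y_d/k<h\le X/(dk)}K^*(dkh).
\end{equation}
Put $R:=vq^{\varepsilon/2}$.

\subsection{Small $k$}
If $k\le R$, set $m:=dk\le DR$. Each $m$ arises at most $\tau(m)$ times, and \eqref{siftcond} gives $DRv^2q^{1+\varepsilon/2}\le X^2$. Let $J_m$ be a subinterval of $[1,X/m]$ that maximises $|\sum_{h\in J_m}K^*(mh)|$. Proposition \ref{typeI} and the divisor bound show that these terms contribute $O(Xq^{-\eta}/v)$.

\subsection{Large $k$}
If $k>R$ is squarefree, multiply its prime factors in decreasing order and stop as soon as the product exceeds $R$. This writes $k$ uniquely as $k=mk'$, where $m$ and $k'$ are squarefree and
\begin{equation*}
P^+(m)\le z,\qquad R<m\le RP^-(m),\qquad P^+(k')<P^-(m).
\end{equation*}
Every such pair $(m,k')$ occurs. This part of \eqref{legendre} is therefore
\begin{equation*}
\sum_{\substack{R<m\le RP^-(m)\\ P^+(m)\le z}}\mu(m)\sum_{\substack{d\le D,\ k',\,h\ge1\\ mdk'h\le X}}\lambda_d\,\mu(k')K^*(mdk'h),
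\end{equation*}
subject to the two further conditions
\begin{equation*}
P^-(m)>P^+(k')\qquad\text{and}\qquad m>\Big\lfloor\frac{y_d}{k'h}\Big\rfloor.
\end{equation*}
Each has the form $i>j$ with integers $0\le i,j\le q$, where $i$ depends only on $m$ and $j$ only on $(d,k',h)$. We separate the variables using
\begin{equation*}
\mathbf 1_{i>j}=\int_0^1e\big((i-j)t\big)\sum_{g=1}^qe(-gt)\,dt,\qquad\int_0^1\Big|\sum_{g=1}^qe(-gt)\Big|\,dt\ll\log q.
\end{equation*}
At the cost of a factor $O(\log^2q)$, and with $n:=dk'h$, we are left with sums
\begin{equation*}
\sum_{mn\le X}\alpha_m\beta_nK^*(mn),\qquad|\alpha_m|\le1,\quad|\beta_n|\le\tau_3(n).
\end{equation*}
By \eqref{siftcond}, the coefficient $\alpha_m$ is supported on $vq^{\varepsilon/2}<m\le Rz\le X/(vq^{1/2+\varepsilon/2})$. Proposition \ref{typeII} and the divisor bound complete the proof.
\end{proof}

\section{Almost primes in a progression}\label{almost}
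\subsection{Products of three primes}
If there is an exceptional zero modulo $v$, denote it by $\beta$, let $\chi$ be the associated real non-principal character, and put
\begin{equation*}
w_b(t):=1-\chi(b)t^{\beta-1}.
\end{equation*}
Otherwise put $w_b(t):=1$. We need a prime number theorem whose error is small relative to $w_b$. The following is a special case of a theorem of Thorner and Zaman.

\begin{theorem}\cite[Theorem~1.1]{TZ}\label{PNT}
For each $0<\Delta<1$ there is $L_1(\Delta)$ such that for $(b,v)=1$ and $y\ge(2v)^{L_1(\Delta)}$,
\begin{equation*}
\pi(e^\Delta y;v,b)-\pi(y;v,b)=\frac{1+O(\Delta)}{\phi(v)}\int_y^{e^\Delta y}\frac{w_b(t)}{\log t}\,dt.
\end{equation*}
The implied constant is absolute.
\end{theorem}

Let $\pi_3(X;v,u)$ count the integers $n\le X$ with $n\equiv u\md v$ that are products of three primes, each larger than $X^{1/4}$.

\begin{lemma}\label{three}
There is an absolute constant $L\ge20$ such that for $X\ge(2v)^L$ and any $\delta>0$,
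\begin{equation*}
\pi_3(X;v,u)\le0.149\,\pi(X;v,u)\qquad\text{and}\qquad\pi(X;v,u)\gg_\delta\frac{X^{1-\delta}}{v}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\Delta$ be a small absolute constant and take $L$ large in terms of $\Delta$. Siegel's theorem gives $w_u(t)\gg_\delta v^{-\delta}$ for $t\ge e$. The second assertion thus follows from Theorem \ref{PNT} with $y=e^{-\Delta}X$.

Let $T$ be the number of ordered triples of primes $p_i>X^{1/4}$ with $p_1p_2p_3\le X$ and $p_1p_2p_3\equiv u\md v$. Only $O(X^{3/4})$ of the integers counted by $\pi_3$ have a repeated prime factor. Hence
\begin{equation}\label{ordered}
\pi_3(X;v,u)\le\frac T6+O(X^{\frac34})\le\frac T6+\Delta\pi(X;v,u).
\end{equation}
Since $\chi$ is non-principal, we have
\begin{equation}\label{parity}
\sum_{\substack{b_1,b_2,b_3\md v\\ b_1b_2b_3\equiv u\md v}}w_{b_1}(t_1)w_{b_2}(t_2)w_{b_3}(t_3)=\phi(v)^2w_u(t_1t_2t_3).
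\end{equation}
This is where we use that the number of factors is odd.

Divide $(X^{1/4},\infty)$ into intervals $(y,e^\Delta y]$. If a product of three such intervals contains one of our triples, then $t_1t_2t_3\le e^{3\Delta}X$ throughout it. Theorem \ref{PNT} and \eqref{parity} give
\begin{equation*}
T\le\frac{1+O(\Delta)}{\phi(v)}\iiint_{\substack{t_i\ge X^{1/4}\\ t_1t_2t_3\le e^{3\Delta}X}}\frac{w_u(t_1t_2t_3)}{\log t_1\log t_2\log t_3}\,dt_1\,dt_2\,dt_3.
\end{equation*}
Substitute $t=t_1t_2t_3$ and $t_i=t^{\xi_i}$, so that $\xi_1+\xi_2+\xi_3=1$ and $\xi_i\ge\frac14-O(\Delta)$. We obtain
\begin{equation}\label{Tbound}
\frac T6\le\frac{C+O(\Delta)}{\phi(v)}\int_{X^{3/4}}^{e^{3\Delta}X}\frac{w_u(t)}{\log t}\,dt,
\end{equation}
where
\begin{equation*}
C:=\frac16\iint_{\xi_1,\xi_2,\xi_3\ge1/4}\frac{d\xi_1\,d\xi_2}{\xi_1\xi_2\xi_3}=\int_2^3\frac{\log(t-1)}t\,dt=0.1472\ldots.
\end{equation*}
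As a function of $\log t$, the weight $w_u(t)$ is either non-increasing, or concave and zero at the origin. In both cases $w_u(t)/\log t$ is non-increasing for $t>1$. The integral in \eqref{Tbound} is therefore at most
\begin{equation*}
e^{3\Delta}\int_{e^{-3\Delta}X^{3/4}}^X\frac{w_u(t)}{\log t}\,dt\le\big(1+O(\Delta)\big)\phi(v)\pi(X;v,u),
\end{equation*}
by Theorem \ref{PNT} again. With \eqref{ordered} this gives $\pi_3(X;v,u)\le(C+O(\Delta))\pi(X;v,u)$, which suffices when $\Delta$ is small.
\end{proof}

\subsection{Integers without small prime factors}
Buchstab's function is the continuous function with $t\omega(t)=1$ for $1\le t\le2$ and $(t\omega(t))'=\omega(t-1)$ for $t>2$. Thus $t\omega(t)=1+\log(t-1)$ for $2\le t\le3$. For fixed coprime $b$ and $v$, the prime number theorem for progressions gives the classical formula
\begin{equation}\label{buchstab}
\#\{n\le y:n\equiv b\md v,\ P^-(n)>z\}=\Big(\omega\Big(\frac{\log y}{\log z}\Big)+o(1)\Big)\frac{y}{\phi(v)\log z}
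\end{equation}
as $z\to\infty$, uniformly for $z^2\le y\le z^6$. We also use the standard bounds (see \cite{CG})
\begin{equation}\label{omega}
\omega(t)\le0.5672\quad(t\ge2),\qquad\omega(t)\ge0.5607\quad(t\ge3).
\end{equation}

\section{Smoothed version of Main Theorems}\label{smoothed}
Let $\theta$ be admissible. We first replace the indicator function of $I$ by a fixed function $f\ge0$ on $G^\natural$ that is a finite linear combination of irreducible characters. Put
\begin{equation*}
\sigma(f):=\int f\,d\sigma\qquad\text{and}\qquad S_f:=\sum_{\substack{p\le X\\ p\equiv u\md v}}f(\theta(p)).
\end{equation*}
Error terms may now depend on $f$.

\begin{prop}\label{smoothprop}
Fix $\varepsilon>0$.
\begin{enumerate}
\item If $v^{8/3}q^{2/3+\varepsilon}\le X\le q$, then
\begin{equation*}
S_f\ge\sigma(f)\big(\pi(X;v,u)-2\pi_3(X;v,u)\big)-O\Big(\frac Xvq^{-\eta}\Big).
\end{equation*}
\item Fix $v$ and $4<s\le6$. If $X\le q$ and $X^{1-1/s}\ge q^{1/2+\varepsilon}$, then as $q\to\infty$,
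\begin{equation*}
S_f\ge\Big(0.1675\,s\,\sigma(f)-\|f\|_\infty\log\Big(\frac s2-1\Big)-o(1)\Big)\pi(X;v,u).
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
We write $\sum'$ for a sum over $2\le n\le X$ with $n\equiv u\md v$.

\subsection{Proof of (1)}
Take $z:=X^{1/4}$ and $D:=X^{1/2}$. We have $X^{3/4}\ge v^2q^{1/2+3\varepsilon/4}$ and $X^{3/2}\ge v^4q^{1+3\varepsilon/2}$, so \eqref{siftcond} holds with $\varepsilon/2$ in place of $\varepsilon$. Define
\begin{equation*}
W(n):=\mathbf 1_{P^-(n)>z}\big(1-\#\{p\mid n:p^2\le n\}\big).
\end{equation*}
For the trace function $K$ of a non-solvable sheaf, Proposition \ref{sift} gives
\begin{equation*}
\sideset{}{'}\sum W(n)K(n)=\sum_{\substack{1<n\le X\\ P^-(n)>z}}K^*(n)-\sum_{z<p\le D}\ \sum_{\substack{p-1<n\le X/p\\ P^-(n)>z}}K^*(pn)\ll\frac Xvq^{-\eta}.
\end{equation*}
Expand $f$ into characters and apply this to each $K_\rho$. Since $X\le q$ and $W$ is bounded, the exceptions in \eqref{trace} contribute $O(1)$. Hence
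\begin{equation}\label{compare}
\sideset{}{'}\sum W(n)f(\theta(n))=\sigma(f)\sideset{}{'}\sum W(n)+O\Big(\frac Xvq^{-\eta}\Big).
\end{equation}
An integer $2\le n\le X$ with $P^-(n)>z$ has at most three prime factors, counted with multiplicity. We have $W(n)=1$ if it has one, $W(n)=0$ if it has two, and $-2\le W(n)\le0$ if it has three. Since $f\ge0$, the left side of \eqref{compare} is at most $S_f$. On the other hand,
\begin{equation*}
\sideset{}{'}\sum W(n)\ge\pi(X;v,u)-z-2\pi_3(X;v,u).
\end{equation*}
The term $z$ is absorbed by the error, because $X/v\ge X^{5/8}$.

\subsection{Proof of (2)}
Take $z:=X^{1/s}$ and $D:=z^2$. Then $X/z\ge q^{1/2+\varepsilon}$ and $X^2/D\ge q^{1+2\varepsilon}$. As $v$ is fixed, \eqref{siftcond} again holds with $\varepsilon/2$. This time define
\begin{equation*}
W(n):=\mathbf 1_{P^-(n)>z}\big(1-\#\{p\mid n:p\le D\}\big).
\end{equation*}
Formula \eqref{compare} follows as before, now with $y_p=0$ in Proposition \ref{sift}.

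We have $W(n)\le\mathbf 1_{P^-(n)>D}$. By \eqref{buchstab}, the number of composite $n\le X$ in the progression with $P^-(n)>D$ is
\begin{equation*}
\Big(\frac s2\,\omega\Big(\frac s2\Big)-1+o(1)\Big)\pi(X;v,u)=\Big(\log\Big(\frac s2-1\Big)+o(1)\Big)\pi(X;v,u).
\end{equation*}
So the left side of \eqref{compare} exceeds $S_f$ by at most $\|f\|_\infty$ times this quantity. For the right side, \eqref{buchstab} and Mertens' theorem give
\begin{equation*}
\sideset{}{'}\sum W(n)=\Big(\omega(s)-\int_1^2\omega(s-t)\frac{dt}t+o(1)\Big)s\,\pi(X;v,u).
\end{equation*}
By \eqref{omega},
\begin{equation*}
\omega(s)-\int_1^2\omega(s-t)\frac{dt}t\ge0.5607-0.5672\log2>0.1675,
\end{equation*}
and (2) follows.
\end{proof}

\section{Proof of Main Theorems}\label{proofs}
We prove the first two theorems for any admissible $\theta$ and any non-empty open set $I\subset G^\natural$. Here $\pi_I(X;v,u)$ counts the primes with $\theta(p)\in I$, and $q_0$ may depend on $\mathbf G$ and on the conductor. The statements in the introduction follow on taking $\theta(n)=\theta_q(an)$ and replacing the interval by its interior.

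Given $\delta>0$, choose a continuous function $g$ with $0\le g\le\mathbf 1_I$ and $\sigma(g)\ge\sigma(I)-\delta$. By the Peter--Weyl theorem there is a real-valued finite linear combination $f$ of irreducible characters with $g\le f\le g+\delta$. Then $f\ge0$ and
\begin{equation}\label{unsmooth}
\sigma(f)\ge\sigma(I)-\delta,\qquad\|f\|_\infty\le1+\delta,\qquad\pi_I(X;v,u)\ge S_f-\delta\pi(X;v,u).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $L$ from Lemma \ref{three}. For large $q$ we have $X\ge(2v)^L$. The second assertion of that lemma shows that $\pi(X;v,u)>0$, and that the error in Proposition \ref{smoothprop}(1) is $o(\pi(X;v,u))$. The first assertion and \eqref{unsmooth} then give
\begin{equation*}
\pi_I(X;v,u)\ge\big(0.702(\sigma(I)-\delta)-\delta-o(1)\big)\pi(X;v,u).
\end{equation*}
The theorem follows on taking $\delta$ small in terms of $\sigma(I)$.
\end{proof}

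\begin{proof}[Proof of Theorem \ref{below}]
Put
\begin{equation*}
\gamma(s):=0.1675\,s\,\sigma(I)-\log\Big(\frac s2-1\Big).
\end{equation*}
Suppose that $4<s_0<6$ and $X^{1-1/s_0}\ge q^{1/2}$. Then Proposition \ref{smoothprop}(2) applies to any fixed $s\in(s_0,6]$, with a suitable $\varepsilon>0$. Taking $s$ close to $s_0$ and $\delta$ small in \eqref{unsmooth}, we find that $\pi_I(X;v,u)\ge c\,\pi(X;v,u)$ for any fixed $c<\gamma(s_0)$ and all large $q$.

For the first assertion take $s_0:=12/(3-\sigma(I))$. Then $1-1/s_0=(9+\sigma(I))/12$, so the condition on $X$ is the stated one. Moreover
\begin{equation*}
\log\Big(\frac{s_0}2-1\Big)\le\frac{s_0}2-2=\frac{s_0\,\sigma(I)}6,
\end{equation*}
and $\frac16<0.1675$. Hence $\gamma(s_0)>0$.

For the second assertion take $s_0:=5$. The condition becomes $X\ge q^{5/8}$, and $\sigma(I)\ge\frac12$ gives $\gamma(5)\ge0.41875-\log\frac32>0.013$.
\end{proof}

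\begin{proof}[Proof of Theorem \ref{few}]
We use the Hal\'asz--Montgomery argument with a sieve majorant. Let $K_k$ be the trace function of the $k$-th symmetric power of the Kloosterman sheaf, which is non-solvable for $k\ge1$. Approximating intervals by characters of $\mathrm{SU}_2$, we find $k_0$ and $\Delta>0$, depending only on $\delta$, such that each exceptional $a$ satisfies
\begin{equation}\label{large}
\Big|\sum_{p\le X}K_k(ap)\Big|\ge\Delta\pi(X)
\end{equation}
for some $1\le k\le k_0$. Fix $k$, and suppose that \eqref{large} holds for $R\ge1$ residues $a$. Let $F(n):=\sum_a\lambda_aK_k(an)$, summed over these residues. For suitable $\lambda_a$ of modulus $1$ we have $\sum_{p\le X}F(p)\ge R\Delta\pi(X)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{dual}
R^2\Delta^2\pi(X)\le\sum_{p\le X}|F(p)|^2.
\end{equation}

Put $T:=q^{\varepsilon/4}$. Selberg's sieve \cite[Chapter~6]{IK} provides real numbers $\xi_d$, supported on $d\le T$, with $\xi_1=1$ and $|\xi_d|\le1$, such that $\nu(n):=(\sum_{d\mid n}\xi_d)^2$ satisfies
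\begin{equation*}
\sum_{n\le X}\nu(n)\ll\frac X{\log T}\ll\pi(X).
\end{equation*}
We have $\nu(p)=1$ for $p>T$. So the right side of \eqref{dual} is at most
\begin{equation*}
O(R^2T)+\sum_{a,a'}\Big|\sum_{n\le X}\nu(n)K_k(an)\overline{K_k(a'n)}\Big|.
\end{equation*}
There are $O(R)$ pairs with $a\overline{a'}\in E$, and each contributes $O(\pi(X))$. For the other pairs we expand $\nu$ and apply \eqref{PV}, which gives $O(T^2q^{1/2}\log q)=o(\pi(X))$. Therefore $R^2\Delta^2\ll R+o(R^2)$, and $R\ll\Delta^{-2}$ for large $q$. For bounded $q$ the theorem is trivial.
\end{proof}

\end{document}
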